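\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hd}{\lfloor d/2\rfloor}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The exact wet-part threshold for random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the expected measure missed by the convex hull of
$n$ random points can exceed the measure of the wet part, in the worst
case over all probability measures in $\R^d$, $d\ge2$. In particular,
the parameter $(d+2)\ln n/n$ in the upper bound of B\'ar\'any,
Fradelizi, Goaoc, Hubard and Rote can be replaced by $t_n$ if and only
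if $nt_n-\ln n-(d-1)\ln\ln n\to\infty$. We also find the thresholds for
the number of vertices and for a multiplicative bound, and we answer
their question about sets of sample sizes of positive density.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\mu$ be a Borel probability measure in $\R^d$, where $d\ge2$, and
let $P_n^\mu$ be the convex hull of $n$ independent points
$x_1,\dots,x_n$ with law $\mu$. We write
\[ M_n^\mu=\E[1-\mu(P_n^\mu)] \]
for the expected measure that this \emph{random polytope} misses.
Halfspaces are closed unless we say otherwise. The \emph{wet part}
$W_t^\mu$ is the union of all halfspaces of measure at most $t$, and
the points outside it are \emph{dry}. As a projection of a Borel set,
the wet part is $\mu$-measurable, and we put $w^\mu(t)=\mu(W_t^\mu)$.
The superscript is omitted when the measure is clear.

For the uniform measure on a convex body and large $n$, B\'ar\'any and
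Larman~\cite{BL} showed that $\frac14w(1/n)\le M_n\le w(c/n)$, with $c$
depending only on $d$. Sharpening an $\eps$-net argument of
Vu~\cite{Vu}, B\'ar\'any, Fradelizi, Goaoc, Hubard and Rote obtained a
version for all measures.

\begin{theorem}[{\cite[Theorem~2]{BFGHR}}]\label{th:old}
Every probability measure in $\R^d$ satisfies, for $n\ge2$,
\[ \tfrac14w(\tfrac1n)\le M_n\le
   w\bigl((d+2)\tfrac{\ln n}{n}\bigr)+o(\tfrac1n), \]
with an error term that does not depend on the measure.
\end{theorem}

Later work of Hayakawa, Lyons and Oberhauser~\cite[Section~3]{HLO}
implies that a point outside $W_t$ is missed with probability
$O((nt)^de^{-nt})$ when $nt\ge1$. Leroux~\cite{Ler} derived a related
estimate from the results of Wagner and Welzl~\cite{WW}. It follows
that $(d+2)\ln n$ can be lowered to $\ln n+d\ln\ln n+\omega(1)$ in
Theorem~\ref{th:old}, and this is the best general bound that we can
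extract from the literature on random polytopes. In another direction,
Pafis~\cite{Paf} proved that a non-atomic measure satisfies
$M_n=O(w(1/n))$ exactly when $w(2t)=O(w(t))$, and Giannopoulos and
Pafis~\cite{GP} verified this condition for log-concave measures.

As for lower bounds, \cite[Theorem~3]{BFGHR} gives a measure with
$M_n>\frac12w(\log_2n/n)$ for infinitely many $n$. Because of the
factor $\frac12$, this does not locate the smallest parameter for which
the upper bound of Theorem~\ref{th:old} holds. We determine that
parameter.

\subsection{The worst-case error}

Throughout the paper $\lambda=nt$, and
\[ B_j(n,t)=\sum_{i=0}^{j}\binom ni t^i(1-t)^{n-i}. \]
The dimension is fixed. The positive constants $c_d$ and $C_d$, and
those implied by $O$ and $\Theta$ from now on, depend only on $d$.

\begin{theorem}\label{th:upper}
Let $1/n\le t<1$.
\begin{itemize}
\item[(i)] Every probability measure in $\R^d$ satisfies
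\[ M_n\le w(t)+B_{d-1}(n-1,t)\le w(t)+\lambda^{d-1}e^{2-\lambda}. \]
\item[(ii)] Every non-atomic probability measure in $\R^d$ satisfies
\[ M_n\le w(t)+C_d\Bigl(1+t\bigl(w(t)/t\bigr)^{\hd}\Bigr)
   \lambda^{d-2}e^{-\lambda}. \]
\end{itemize}
\end{theorem}

Part (i) is a short deduction from a theorem of Campi and
Garatti~\cite{CG} on random convex programs. Part (ii) has no pointwise
counterpart: its proof treats all dry points together. Our main result
says that the two bounds give the true worst case. Put
\[ \kappa_d=\begin{cases} d-2&\text{if }d=2,3,\\
                          d-1&\text{if }d\ge4.\end{cases} \]

\begin{theorem}\label{th:main}
For large $n$, uniformly in $1\le\lambda\le\ln^2n$,
\begin{align}
\sup_{\mu}\ \bigl(M_n^\mu-w^\mu(t)\bigr)
  &=\Theta(\lambda^{d-1}e^{-\lambda}),\label{eq:all}\\
\sup_{\mu\text{ non-atomic}}\bigl(M_n^\mu-w^\mu(t)\bigr)
  &=\Theta(\lambda^{\kappa_d}e^{-\lambda}),\label{eq:na}\\
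\sup_{\mu\text{ non-atomic}}M_n^\mu/w^\mu(t)
  &=1+\Theta(n\lambda^{d-3}e^{-\lambda}).\label{eq:ratio}
\end{align}
For $d\ge4$, the suprema in \eqref{eq:all} and \eqref{eq:na} are both
equal to
\[ (1+o(1))\,e^{-\lambda}\sum_{j=0}^{d-1}\frac{\lambda^j}{j!}. \]
\end{theorem}

\subsection{Consequences for thresholds and vertex numbers}

Let $f_0(P_n)$ be the number of vertices of $P_n$. For non-atomic
measures, Efron's identity~\cite{Ef} reads $\E[f_0(P_n)]=nM_{n-1}$.
Given positive numbers $t_n$, let
\[ \gamma_\kappa(n)=nt_n-\ln n-\kappa\ln\ln n. \]

\begin{corollary}\label{cor}
In the following statements the error terms are required to be
independent of the measure.
\begin{itemize}
\item[(i)] The bound $M_n\le w(t_n)+o(1/n)$ holds for all measures if
and only if $\gamma_{d-1}(n)\to+\infty$.
\item[(ii)] The bound $\E[f_0(P_n)]\le nw(t_n)+o(1)$ holds for all
non-atomic measures if and only if $\gamma_{\kappa_d}(n)\to+\infty$.
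\item[(iii)] The bound $M_n\le(1+o(1))w(t_n)$ holds for all non-atomic
measures if and only if $\gamma_{d-3}(n)\to+\infty$. The bound
$M_n=O(w(t_n))$ holds for all of them if and only if $\gamma_{d-3}(n)$
is bounded from below.
\end{itemize}
\end{corollary}

\begin{proof}
For $\frac12\ln n\le\lambda=nt_n\le2\ln n$ we have
$n\lambda^\kappa e^{-\lambda}=\Theta(e^{-\gamma_\kappa(n)})$, so the
claims follow from Theorem~\ref{th:main}. In (ii), the passage from $n$
to $n-1$ changes $\lambda$ only by $o(1)$. All the bounds fail at the
lower end of this range and hold at its upper end. The monotonicity of
$w$ therefore settles the other values of $t_n$.
\end{proof}

Parts (i) and (ii) are the optimal forms of the upper bounds in
\cite[Theorems~2 and~4]{BFGHR}. The extremal measures in
Theorem~\ref{th:main} depend on $n$, but below each threshold a single
measure violates the bound infinitely often.

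\begin{theorem}\label{th:single}
\begin{itemize}
\item[(i)] If $\liminf\gamma_{d-1}(n)=-\infty$, then some probability
measure $\nu$ in $\R^d$ satisfies
$\limsup n(M_n^\nu-w^\nu(t_n))=\infty$.
\item[(ii)] If $\liminf\gamma_{\kappa_d}(n)=-\infty$, then this $\nu$
can be chosen non-atomic.
\item[(iii)] If $\liminf\gamma_{d-3}(n)=-\infty$, then some non-atomic
$\nu$ satisfies $\limsup M_n^\nu/w^\nu(t_n)=\infty$.
\end{itemize}
\end{theorem}

\subsection{Typical sample sizes}

It is asked in \cite[Section~2.4]{BFGHR} whether the B\'ar\'any--Larman
upper bound always holds on a set of $n$ of positive density, and
whether it can hold for only finitely many $n$. The answer depends on
the notion of density and on whether a factor slightly above $1$ is
allowed. The \emph{lower logarithmic density} of a set $A$ of positive
integers is $\liminf_{N}\frac1{\ln N}\sum_{n\in A,\,n\le N}\frac1n$. It
never exceeds the upper natural density.

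\begin{theorem}\label{th:density}
\begin{itemize}
\item[(i)] For every non-atomic probability measure in $\R^d$ and every
$c>8$, the inequality
\[ M_n\le(1+2^{d+1}e^{-c/4})\,w(c/n) \]
holds on a set of $n$ of lower logarithmic density at least $1-8/c$.
\item[(ii)] There is a non-atomic measure such that, for all $c,C>0$,
the set of $n$ with $M_n\le Cw(c/n)$ has lower natural density $0$.
\item[(iii)] There is a non-atomic measure such that, for every $c>0$,
only finitely many $n$ satisfy $M_n\le w(c/n)$.
\end{itemize}
\end{theorem}

Section~\ref{s:why} explains where the exponents come from. The upper
bounds are proved in Section~\ref{s:upper}, the constructions are in
Section~\ref{s:lower}, and Section~\ref{s:density} treats densities.

\section{Dry points: one point versus many}\label{s:why}

This section is informal, and the proofs do not rely on it.

\subsection{Counting parameters}

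A dry point $x$ is missed when some halfspace through $x$ contains no
sample point. Each such halfspace is empty with probability at most
$e^{-\lambda}$. If a $j$-parameter family of them has measure very
close to $t$, the probability of missing $x$ can reach
$\lambda^je^{-\lambda}/j!$. Since $j\le d-1$, this suggests
Theorem~\ref{th:upper}(i).

In the drop construction of \cite{BFGHR}, a heavy circle lies inside a
light one. The neighbours of a point on the inner circle force the
empty halfplane to be almost tangent, so $j=0$. With a sphere in $\R^d$
in place of the outer circle, we get $j=d-2$. The wet part then has
measure of order $t$, which accounts for the ratio
$\lambda^{d-2}e^{-\lambda}/t$ in \eqref{eq:ratio}.

\subsection{The role of dimension four}

To keep all $d-1$ parameters, dry sample points must not obstruct each
other. We put the wet mass near the vertices of a polytope, about $t$
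at each, and one cluster of dry mass near each facet. A non-atomic
cluster has to be free of other sample points, so it should have mass
$O(1/n)$. We thus want about $n$ facets with at most $1/t=n/\lambda$
vertices. For large $\lambda$ this is possible only when $d\ge4$. An
atom, on the other hand, adds its own mass to every halfspace through
it. It may have mass $t/2$, and then a linear number of facets is
enough.

\subsection{Open questions}

We have not determined the leading constants in \eqref{eq:all} and
\eqref{eq:na} for $d\le3$, nor the one in \eqref{eq:ratio}. Our
measures for Theorem~\ref{th:single} have unbounded support. Can the
support be made compact in all three parts?

\section{Proof of Theorem~\ref{th:upper}}\label{s:upper}

Both parts start from the inequality
\begin{equation}\label{eq:split}
M_n\le w(t)+R,\qquad
R=\int_{\R^d\setminus W_t}\Pr[x\notin P_n]\,d\mu(x).
\end{equation}

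\subsection{One dry point and random convex programs}

\begin{lemma}[Campi and Garatti~\cite{CG}]\label{l:CG}
Let $D$ and $D_y$ be closed convex subsets of $\R^d$, where $y$ ranges
over a probability space with measure $\mu$, and fix a linear function
on $\R^d$. Suppose that every intersection of $D$ with finitely many
sets $D_y$ has non-empty interior, and that the function has a unique
minimizer on it. Let $z^*$ be this minimizer for $N$ independent random
values of $y$. Then, for $0<t<1$,
\[ \Pr\bigl[\mu\{y:z^*\notin D_y\}>t\bigr]\le B_{d-1}(N,t). \]
\end{lemma}

\begin{lemma}\label{l:point}
If $0<t<1$ and $x\notin W_t$, then
$\Pr[x\notin P_n]\le B_{d-1}(n-1,t)$.
\end{lemma}

\begin{proof}
Condition on $x_1$. We may assume that $x_1\ne x$, since otherwise
$x\in P_n$. Let $A=\{u:\ip u{x_1-x}=-1\}$ and identify $A\times\R$ with
$\R^d$. For $\delta>0$ put
\[ D_y=\{(u,s)\in A\times\R:\ip u{y-x}+\delta|u|^2\le s\},
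   \qquad D=D_{x_1}. \]
We minimize $s$. A finite intersection of these sets is the epigraph of
a strictly convex coercive function on $A$, so Lemma~\ref{l:CG}
applies. Let $(u^*,s^*)$ be the minimizer for $x_2,\dots,x_n$.

If $s^*<0$, then $(u^*,s^*)\notin D_y$ for every $y$ in the halfspace
$\{y:\ip{u^*}{y-x}\ge0\}$. This halfspace contains $x$, so its measure
exceeds $t$. Hence $\Pr[s^*<0]\le B_{d-1}(n-1,t)$. By strict
separation, the events $s^*<0$ increase to the event $x\notin P_n$ as
$\delta\downarrow0$.
\end{proof}

For $0<z\le1$, Markov's inequality gives
\begin{equation}\label{eq:chernoff}
B_{d-1}(n-1,t)\le z^{1-d}(1-t+tz)^{n-1}\le z^{1-d}e^{(1-z)(1-\lambda)}.
\end{equation}
Theorem~\ref{th:upper}(i) follows from \eqref{eq:split},
Lemma~\ref{l:point} and the choice $z=1/\lambda$.

\subsection{The wet mass in a halfspace}

\begin{lemma}\label{l:wet}
Let $\mu$ be non-atomic and $0<t\le1$. Then $w(t)\ge t$, and
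$\mu(h\cap W_t)\ge t$ for every halfspace $h$ that contains a dry
point. If there is a dry point, then $w(t)\ge2t$.
\end{lemma}

The inequality $w(t)\ge t$ also appears in \cite[Lemma~3.1]{Paf}.

\begin{proof}
Order $\R^d$ lexicographically by the coordinates in an orthonormal
basis $u_1,\dots,u_d$, and let $G(x)=\mu\{y:y\succeq x\}$. Since there
are no atoms, $\int G^k\,d\mu$ is the probability that a specified one
of $k+1$ random points is the smallest, namely $1/(k+1)$. So $G$ is
uniformly distributed on $[0,1]$, and $\mu\{G<t\}=t$.

As $\eps\downarrow0$, the indicator of the halfspace
$\{y:\sum_i\eps^{i}\ip{u_i}{y-x}\ge0\}$ converges pointwise to that of
$\{y:y\succeq x\}$. Therefore $\{G<t\}\subseteq W_t$, which gives
$w(t)\ge t$. If $h$ contains a dry point, take its inner normal as
$u_1$. Every $x\notin h$ has $G(x)\ge\mu(h)>t$, and so
$\{G<t\}\subseteq h\cap W_t$.

By Fubini's theorem, almost every hyperplane through a given dry point
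has measure zero. The two sides of such a hyperplane give $w(t)\ge2t$.
\end{proof}

\subsection{Many dry points}

The next lemma is the main step. Its proof uses a deletion argument in
the manner of the sampling lemma of G\"artner and Welzl~\cite{GW}. A
recursion of this type for one point, with $d$ determining constraints,
was used in~\cite{HLO}. We couple two recursions and, following an idea
of Clarkson and Shor~\cite{CS}, start them from a face count for a
smaller sample.

\begin{lemma}\label{l:many}
Let $Q\subset\R^d$ have $m$ points and let $0<\alpha\le\frac12$. Let
$\rho$ be a probability measure with $\rho(h)\ge\alpha$ for every
halfspace $h$ that meets $Q$, and let $y_1,\dots,y_N$ be independent
with law $\rho$. The expected number of $x\in Q$ outside
$\conv((Q\setminus\{x\})\cup\{y_1,\dots,y_N\})$ is at most
\[ C_d\bigl(m+\alpha^{-\hd}(1+N\alpha)\bigr)
   (1+N\alpha)^{d-2}(1-\alpha)^N. \]
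\end{lemma}

\begin{proof}
For $x\in Q$, a sign $\sigma=\pm1$ and $\delta>0$, consider the program
\begin{equation}\label{eq:QP}
\begin{gathered}
\text{minimize }|u|^2\text{ subject to }u_d=\sigma\text{ and}\\
\ip u{x-y}\ge\delta\quad\text{for all }
y\in(Q\setminus\{x\})\cup\{y_1,\dots,y_N\}.
\end{gathered}
\end{equation}
If $x$ is counted in the lemma, the vectors that strictly separate it
from the other points form a non-empty open set. Hence \eqref{eq:QP} is
feasible for some $\sigma$ and all small $\delta$. Let $a_N$ be the
expected number of $x\in Q$ whose program is feasible. By monotone
convergence, it suffices to bound $a_N$ for each $\sigma$, uniformly
along a sequence $\delta\downarrow0$.

Put $r=\lceil d/\alpha\rceil$. For each $x$, the supremum of the values
$\delta$ for which \eqref{eq:QP} is feasible with $N=r$ is a random
variable. We take $\delta$ outside the countably many atoms of the laws
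of these variables. Then, almost surely, every feasible program with
$N=r$ has a feasible vector that makes all its inequalities strict.

\smallskip\noindent\emph{Critical indices.}
Write $v'$ for the first $d-1$ coordinates of a vector $v$. A feasible
program has a unique optimum. A feasible $u$ is optimal if and only if
$u'$ is a non-negative combination of the vectors $(x-y)'$ of the
constraints that are tight at $u$. Call $i\le N$ \emph{critical} for
$x$ if deleting the constraint of $y_i$ changes the optimum, or
equivalently lowers the optimal value. A critical index has a positive
coefficient in every such combination. By Carath\'eodory's theorem, one
of the combinations uses linearly independent vectors, so at most $d-1$
indices are critical. Call $x$ \emph{full} if its program is feasible
and has exactly $d-1$ critical indices. Let $b_N$ be the expected
number of full points.

\smallskip\noindent\emph{Two recursions.}
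We claim that for $N>r$,
\begin{align}
(N-d+2)\,a_N-b_N&\le N(1-\alpha)\,a_{N-1},\label{eq:a}\\
(N-d+1)\,b_N&\le N(1-\alpha)\,b_{N-1}.\label{eq:b}
\end{align}
Count the pairs $(x,i)$ such that the program of $x$ is feasible and
$i$ is not critical. Their expected number is at least the left side
of~\eqref{eq:a}. For such a pair, the optimum $u$ computed without
$y_i$ satisfies the constraint of $y_i$. In particular $y_i$ avoids the
halfspace $\{y:\ip u{y-x}\ge0\}$, which contains $x$ and is determined
by the other points. Given those points, this has probability at most
$1-\alpha$. Summing over $x$ and $i$ proves~\eqref{eq:a}.

For \eqref{eq:b}, count only the pairs in which $x$ is full. Deleting a
non-critical index keeps the optimal value. A critical index stays
critical, since deleting it as well still lowers that value. So $x$
remains full without $y_i$, and the same argument applies.

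\smallskip\noindent\emph{The initial value.}
Next we show that
\begin{equation}\label{eq:br}
b_r\le C_d\,r^{\hd}.
\end{equation}
Let $N=r$, and let $x$ be full, with optimum $u$ and set of critical
indices $I$. The vectors $q_i=(x-y_i)'$ with $i\in I$ form a basis of
$\R^{d-1}$, and $u'=\sum_{i\in I}\theta_iq_i$ with all $\theta_i>0$.

Suppose that the constraint of some $y_j$ with $j\notin I$ is also
tight, and write $q_j=(x-y_j)'=\sum_{i\in I}\beta_iq_i$. A strictly
feasible vector $v$ has $\ip{v'-u'}{q_i}>0$ for all $i\in I\cup\{j\}$,
so some $\beta_i$ is positive. With
$s=\min\{\theta_i/\beta_i:\beta_i>0\}$, the combination
\[ u'=sq_j+\sum_{i\in I}(\theta_i-s\beta_i)q_i \]
is non-negative and omits a critical index, which is impossible.

Thus the affine function $\ell_x(y)=\ip u{y-x}+\delta$ vanishes at the
$y_i$ with $i\in I$ and is negative at the other $y_j$. It follows that
$F=\conv\{y_i:i\in I\}$ is a $(d-2)$-dimensional face of
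$\conv\{y_1,\dots,y_r\}$. By the Upper Bound Theorem~\cite{McM}, the
convex hull of $r$ points in $\R^d$ has $O(r^{\hd})$ faces.

Each face $F$ arises from at most four points $x$. To see this, project
along $F$ onto a plane whose origin is the image of $F$. Then $\ell_x$
becomes a linear function that is positive at $x$ and non-positive on
$Q\setminus\{x\}$. So the points that give rise to $F$ have non-zero
images, none of which lies in the cone spanned by the others. But among
five non-zero vectors in the plane, some three consecutive ones fit in
an angle of $4\pi/5$, and the middle one lies in the cone of the other
two. This proves~\eqref{eq:br}.

\smallskip\noindent\emph{Solving the recursions.}
For $N\ge r$ put
\[ \tilde a_N=\frac{a_N}{\binom N{d-2}(1-\alpha)^{N-r}},\qquad
   \tilde b_N=\frac{b_N}{\binom N{d-1}(1-\alpha)^{N-r}}. \]
Inequality \eqref{eq:b} says that $\tilde b_N\le\tilde b_{N-1}$. Since
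$(N-d+2)\binom N{d-2}=N\binom{N-1}{d-2}=(d-1)\binom N{d-1}$, inequality
\eqref{eq:a} says that $\tilde a_N\le\tilde a_{N-1}+\tilde b_N/(d-1)$.
Together with $a_r\le m$, this yields
\[ a_N\le\frac{\binom N{d-2}}{\binom r{d-2}}(1-\alpha)^{N-r}
   \Bigl(m+\frac{N-r}{r-d+2}\,b_r\Bigr). \]
We have $r-d+2\ge r/2\ge1/\alpha$ and
$(1-\alpha)^{-r}\le e^{2\alpha r}\le e^{2d+1}$. Therefore
\[ a_N\le e^{2d+1}(N\alpha)^{d-2}(1-\alpha)^N(m+N\alpha\,b_r), \]
and \eqref{eq:br} finishes the case $N\ge r$. For $N<r$ it is enough
that $a_N\le m\le e^{2d+1}m(1-\alpha)^N$.
\end{proof}

\subsection{Upper bound for non-atomic measures}

Write $w=w(t)$. We may assume that $w<1$. By symmetry, $(n+1)R$ is the
expected number of points among $x_1,\dots,x_{n+1}$ that are dry and
lie outside the convex hull of the others.

Condition on which of these points are dry and on their positions,
which are almost surely distinct, and call this set $Q$. The remaining
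$N$ points are independent with law $\rho=\mu|_{W_t}/w$. By
Lemma~\ref{l:wet}, the hypotheses of Lemma~\ref{l:many} hold with
$\alpha=t/w\le\frac12$.

It remains to average over $N$, which is binomial with parameters $n+1$
and $w$. Since $\lambda\ge1$, we have
$(1+N\alpha)^j\le j!\,\lambda^je^{1+N\alpha/\lambda}$ and
$(1-\alpha)e^{\alpha/\lambda}\le1-\alpha+\alpha/\lambda$. Hence
\[ \E\bigl[(1+N\alpha)^j(1-\alpha)^N\bigr]
   \le e\,j!\,\lambda^j(1-t+t/\lambda)^{n+1}
   \le j!\,\lambda^je^{2-\lambda}. \]
Using this for $j=d-2$ and $j=d-1$, with $|Q|\le n+1$, we get
\[ R\le C_d\Bigl(1+\frac{\lambda}{n+1}\,\alpha^{-\hd}\Bigr)
   \lambda^{d-2}e^{-\lambda}. \]
As $\lambda/(n+1)\le t$, Theorem~\ref{th:upper}(ii) follows from
\eqref{eq:split}.\qed

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:single}}
\label{s:lower}

Let $\ball$ be the closed unit ball, and let $|\rho|$ denote the total
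mass of a measure $\rho$. Our examples consist of a non-atomic measure
$\rho$ on the unit sphere, a measure $\zeta$ with compact support in
the open unit ball, and a radius $0<r<1$, where $|\rho|+|\zeta|<1$. A
\emph{completion} is a probability measure $\nu=\rho+\zeta+\nu_0$ in
which the measure $\nu_0$ is concentrated on $r\ball$. We call
$(\rho,\zeta,r)$ an \emph{$(n,t)$-block} of \emph{mass}
$|\rho|+|\zeta|$ and \emph{gain} $g$ if
\begin{itemize}
\item[(B1)] $(\rho+\zeta)(h)>t$ for every halfspace $h$ that meets
$r\ball$ or the support of $\zeta$;
\item[(B2)] $\E[\zeta(\R^d\setminus P_n^\nu)]\ge g$ for every
completion $\nu$.
\end{itemize}
A point of the sphere lies in $P_n^\nu$ only if it is a sample point,
so $\rho(P_n^\nu)=0$. Every completion of a block therefore satisfies
\begin{equation}\label{eq:block}
w^\nu(t)\le|\rho|\qquad\text{and}\qquad M_n^\nu\ge|\rho|+g.
\end{equation}

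\begin{lemma}\label{l:blocks}
Fix $0<p<1$. For all large $n$ and $1\le\lambda\le\ln^2n$, there are
$(n,t)$-blocks of mass at most $p$ of the following kinds:
\begin{itemize}
\item[(a)] a non-atomic block with $|\rho|\le3t$ and gain
$(p-o(1))B_{d-2}(n,t)$;
\item[(b)] a block with gain $c_d\,p\,\lambda^{d-1}e^{-\lambda}$;
\item[(c)] if $d\ge4$, a non-atomic block with gain
$(p-o(1))B_{d-1}(n,t)$.
\end{itemize}
The terms $o(1)$ are uniform in $\lambda$.
\end{lemma}

We prove the lemma in Sections~\ref{s:circle}--\ref{s:param}.

\subsection{A circle inside a sphere}\label{s:circle}

Block (a) adapts the drop construction of~\cite{BFGHR}. Let
$\tau=t+n^{-2}$, and let $\rho$ be uniform on the sphere with mass
$2\tau\le3t$. Since $\tau>t$, we can fix $0<s<1$ such that every
halfspace meeting $s\ball$ has $\rho$-measure greater than $t$. Let
$\zeta$ be uniform, with mass $p-2\tau$, on the circle of radius $s$
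about the origin in the plane spanned by $e_1$ and $e_2$. Then (B1)
holds for all $r<s$.

For (B2), it suffices by rotational symmetry to treat the point
$x=se_1$. Let $E_r$ be the event that some unit vector $u\perp e_2$ has
$u_1>r/s$ and $\ip uy<0$ for all sample points $y$ on the sphere. Such
a $u$ strictly separates $x$ from these points, from $r\ball$, and from
each other point of the circle. So $E_r$ implies $x\notin P_n$ almost
surely. Its probability does not depend on $\nu_0$, and it increases to
$\Pr[E_0]$ as $r\downarrow0$.

Suppose that $N$ sample points lie on the sphere. Then $E_0$ says that
$-e_1$ and the projections of these points to
$e_2^\perp\cong\R^{d-1}$ lie in an open halfspace bounded by a
hyperplane through the origin. By rotational invariance we may replace
$-e_1$ by a uniform random direction. Wendel's theorem~\cite{Wen}
states that $N+1$ independent uniform directions in $\R^{d-1}$ lie in
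such a halfspace with probability $B_{d-2}(N,\frac12)$. As $N$ is
binomial with parameters $n$ and $2\tau$,
\[ \Pr[E_0]=B_{d-2}(n,\tau)=(1-o(1))B_{d-2}(n,t). \]
A small enough $r$ now gives (a).

\subsection{The polytope construction}

Call a simplicial polytope inscribed in the unit sphere
\emph{admissible} if it has at least two vertices at distance less than
$1/(2\sqrt d)$ from each of $\pm e_1,\dots,\pm e_d$. For every unit
vector $u$, it then has two vertices $v$ with $\ip uv>1/(2\sqrt d)$. In
particular the origin is an interior point.

Fix an admissible polytope with $k$ vertices and select $m$ of its
facets. Fix also $n\ge d$ and $\tau,a>0$ with $k\tau+ma<1$. The
construction depends on one more parameter $\eta>0$, which tends to $0$
while all the others stay fixed. We set $r=\eta$.

At each vertex $v$ choose a unit vector $\xi_v\perp v$ that is not
parallel to any facet containing $v$. This is possible because no facet
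hyperplane is tangent to the sphere. The measure $\rho$ puts mass
$\tau$ uniformly on each of the arcs
\[ y_v(s)=v\cos(\eta(2s-1))+\xi_v\sin(\eta(2s-1)),\qquad 0\le s\le1. \]

Let $F$ be a selected facet. In what follows, sums over $v$ run over
the $d$ vertices of $F$. Choose Euclidean coordinates $(y',y_d)$ in
which $F$ lies in $\{y_d=0\}$ and the polytope lies in $\{y_d\ge0\}$,
and let $T(y',y_d)=(y',y_d/\eta)$. After reversing the parameter on
some arcs, we have for each vertex $v$ of $F$
\[ Ty_v(s)\longrightarrow z_v(s):=\bigl(v',\,H_v(2s-1)\bigr)
   \qquad(\eta\to0), \]
with a constant $H_v>0$. We use this formula for $z_v(s)$ for all real
$s$. Let $H=(\sum_v1/H_v)^{-1}$ and $\omega_v=H/H_v$. These weights are
positive, have sum $1$, and satisfy
\begin{equation}\label{eq:bary}
\sum_v\omega_vz_v(s_v)=
\Bigl(\sum_v\omega_vv',\ H\bigl(2\sum_vs_v-d\bigr)\Bigr).
\end{equation}
Let $z_F$ be the value of \eqref{eq:bary} when $\sum_vs_v=1$. The
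hyperplane through the $d$ points $z_v(s_v)$ contains $z_F$ exactly
when $\sum_vs_v=1$, and it passes above $z_F$ exactly when
$\sum_vs_v>1$.

The \emph{cluster} of $F$ is $Z_F=T^{-1}(z_F+\eta\ball)$. It shrinks to
a point in the relative interior of $F$, so it lies in the open unit
ball for small $\eta$. The measure $\zeta$ gives mass $a$ to the
cluster of each selected facet. In the \emph{atomic version} this mass
sits at $T^{-1}z_F$, and in the \emph{non-atomic version} it is uniform
on $Z_F$.

\subsection{The wet part}

We show that (B1) holds for small $\eta$, provided that
\begin{equation}\label{eq:cond}
t<\tau\ \text{ (non-atomic version)},\qquad
t<\tau+\min\{a,\tau\}\ \text{ (atomic version)}.
\end{equation}
By admissibility, a halfspace that meets $\eta\ball$ contains two whole
arcs, so it has measure at least $2\tau$. It remains to prove that, for
any $\tau_0<\tau$ and small $\eta$, every halfspace meeting $Z_F$ has
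$\rho$-measure greater than $\tau_0$.

Consider first the limit, in which each vertical segment $z_v([0,1])$
carries mass $\tau$. We claim that every \emph{open} halfspace with
$z_F$ on its boundary has mass at least $\tau$. If the boundary is
vertical, the halfspace contains a whole segment, because $z_F'$ is
interior to the simplex spanned by the points $v'$. Otherwise the
boundary passes through points $z_v(s_v)$ with $\sum_vs_v=1$. With
$[s]=\min\{1,\max\{0,s\}\}$, its two sides have masses
\[ \tau\sum_v[s_v]\qquad\text{and}\qquad\tau\sum_v[1-s_v]. \]
If some real numbers have sum at least $1$, then so do their
truncations. Since $\sum_v(1-s_v)=d-1\ge1$, the claim follows.

Now suppose that, along a sequence $\eta\to0$, halfspaces $h_\eta$ meet
$Z_F$ and have $\rho(h_\eta)\le\tau_0$. We may assume that the inner
unit normals $u_\eta$ of $Th_\eta$ converge to some $u$. The halfspace
$Th_\eta$ contains $\{z:\ip{u_\eta}{z-z_F}\ge\eta\}$. So
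$y_v(s)\in h_\eta$ eventually, whenever $\ip u{z_v(s)-z_F}>0$. Fatou's
lemma and the claim give $\liminf\rho(h_\eta)\ge\tau$, a contradiction.

\subsection{The random polytope}

To sample from a completion, first assign each of the $n$ points to an
arc, a cluster or $\nu_0$, and draw the parameter $s$ of each point
assigned to an arc. The law of these \emph{data} depends neither on
$\eta$ nor on $\nu_0$. For a vertex $v$ of $F$, let $\sigma_v$ be the
smallest parameter drawn on its arc, with $\sigma_v=1$ if there is
none. Let $E_F$ be the event that no point is assigned to $Z_F$ and
that $\sum_v\sigma_v>1$.

If $E_F$ occurs, pick $s_v<\sigma_v$ with $\sum_vs_v>1$, and consider
the hyperplane through the points $z_v(s_v)$. For small $\eta$, the set
$TZ_F$ lies strictly below it, and the images of the sample points on
the arcs of $F$ lie strictly above it. On the other arcs, the other
clusters and $\eta\ball$, the coordinate $y_d$ is bounded from below by
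a positive constant and $y'$ is bounded. So their images under $T$ also
lie above the hyperplane. Hence $Z_F\cap P_n=\emptyset$ as soon as
$\eta$ is smaller than a positive number that depends only on the data.
Consequently
\[ \liminf_{\eta\to0}\ \inf_{\nu_0}\ \Pr[Z_F\cap P_n=\emptyset]
   \ge\Pr[E_F]. \]

To compute $\Pr[E_F]$, condition on no point being assigned to $Z_F$,
and put $\tau_1=\tau/(1-a)$. For $s_v\in[0,1)$, the probability that
$\sigma_v>s_v$ for all $v$ is $(1-\tau_1\sum_vs_v)^n$. So the
$\sigma_v$ have the joint law of $\min\{1,S_i/\tau_1\}$, $1\le i\le d$,
where $S_1,\dots,S_d$ are the first $d$ spacings of $n$ uniform points
in $[0,1]$. As $d\ge2$, their sum exceeds $1$ exactly when
$S_1+\dots+S_d>\tau_1$, up to a null event. This means that at most
$d-1$ of the uniform points fall in $[0,\tau_1]$. Thus $\Pr[E_F]$
equals
\begin{equation}\label{eq:beta}
\beta:=(1-a)^nB_{d-1}(n,\tau_1)
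=\sum_{j=0}^{d-1}\binom nj\tau^j(1-a-\tau)^{n-j}.
\end{equation}
Under condition \eqref{eq:cond}, we obtain an $(n,t)$-block of mass
$k\tau+ma$ with any prescribed gain smaller than $ma\beta$.

\subsection{Choice of parameters}\label{s:param}

For (b), use the atomic version with
\[ \tau=a=\tfrac12(t+\tfrac1n)\le t,\qquad
   m=\lfloor p/(2dt)\rfloor,\qquad k=dm. \]
For large $n$ we have $k\ge4d$, so suitable points in general position
on the sphere give an admissible polytope with $k$ vertices. Each facet
has $d$ vertices, so there are at least $m$ facets. The mass is
$(d+1)m\tau\le p$, and $ma\ge p/(8d)$. By \eqref{eq:beta},
\[ \beta\ge\binom n{d-1}\Bigl(\frac t2\Bigr)^{d-1}
   \Bigl(1-t-\frac1n\Bigr)^n\ge c_d\lambda^{d-1}e^{-\lambda}. \]

For (c), we use two orthogonal circles, which serve in \cite{BFGHR} as
an example with many edges. Let $\ell=\lceil n^{2/3}\rceil$. Take
regular $\ell$-gons on the unit circles of the planes spanned by
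$e_1,e_2$ and by $e_3,e_4$. Add two points of the sphere very close to
each $\pm e_i$ with $i\ge5$. If $v$ and $\bar v$ belong to different
polygons, then $\ip{v+\bar v}{\cdot}$ equals $1$ at $v$ and $\bar v$
and is smaller at all the other points. So the convex hull has at least
$\ell^2$ edges. These edges survive a small perturbation of the points
into general position on the sphere.

The result is an admissible polytope with $k=O(n^{2/3})$ vertices and
$m\ge\ell^2/\binom d2$ facets, and we select all of them. Use the
non-atomic version with $\tau=t+n^{-2}$ and $a=(p-k\tau)/m$. Then
$k\tau=o(1)$ and $na=o(1)$. Hence the mass is $p$, $ma=p-o(1)$, and
$\beta=(1-o(1))B_{d-1}(n,t)$. This completes the proof of
Lemma~\ref{l:blocks}.\qed

\subsection{Proof of Theorem~\ref{th:main}}

For fixed $j$ and $1\le\lambda\le\ln^2n$, both $B_j(n,t)$ and
$B_j(n-1,t)$ equal $(1+o(1))e^{-\lambda}\sum_{i\le j}\lambda^i/i!$,
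which is $\Theta(\lambda^je^{-\lambda})$.

For the lower bounds, complete a block by a uniform measure on $r\ball$
and apply \eqref{eq:block}. With $p=\frac12$, block (b) gives
\eqref{eq:all}. Block (a) gives \eqref{eq:na} for $d\le3$. It also
gives \eqref{eq:ratio}, because $M_n/w(t)\ge1+g/(3t)$. For $d\ge4$,
block (c) with $p$ arbitrarily close to $1$ gives the lower bound in
the asymptotic formula, and thereby in \eqref{eq:na}.

Theorem~\ref{th:upper}(i) gives the upper bounds in \eqref{eq:all} and
in the asymptotic formula. For $d\le3$ we have
$t(w(t)/t)^{\hd}=w(t)\le1$, so Theorem~\ref{th:upper}(ii) gives the
upper bound in \eqref{eq:na}. For \eqref{eq:ratio}, we claim that every
non-atomic measure satisfies
\[ M_n-w(t)\le C_d\,\frac{w(t)}t\,\lambda^{d-2}e^{-\lambda}. \]
If $w(t)\ge\lambda t$, this follows from Theorem~\ref{th:upper}(i).
Otherwise $t(w(t)/t)^{\hd}\le\lambda^{\hd+1}/n=O(1)$, and it follows
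from Theorem~\ref{th:upper}(ii) and $w(t)\ge t$. Dividing by $w(t)$
finishes the proof.\qed

\subsection{A sequence of blocks}

We prove Theorem~\ref{th:single} by nesting blocks, much as circles are
nested in~\cite{BFGHR}. Let $\kappa$ be $d-1$, $\kappa_d$ or $d-3$ in
parts (i), (ii) and (iii) respectively. Replacing $t_n$ by
$\max\{t_n,\ln n/(2n)\}$ preserves the hypothesis and does not decrease
$w(t_n)$. Then, along a subsequence, $\lambda=nt_n$ lies between
$\frac12\ln n$ and $2\ln n$, and $n\lambda^\kappa e^{-\lambda}\to\infty$.

Along this subsequence and for each fixed $p$, Lemma~\ref{l:blocks}
provides blocks with $ng\to\infty$ in parts (i) and (ii), and blocks
with $g/t_n\to\infty$ and $|\rho|\le3t_n$ in part (iii). In parts (ii)
and (iii) they are non-atomic.

Start with $p_1=\frac14$ and $n_0=1$. Given $p_i$, choose $n_i>n_{i-1}$
in the subsequence and such an $(n_i,t_{n_i})$-block
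$(\rho_i,\zeta_i,r_i)$ of mass at most $p_i$. We require its gain to
satisfy $g_i\ge i/n_i$ in parts (i) and (ii), and $g_i\ge it_{n_i}$ in
part (iii). Then put $p_{i+1}=\frac12\min\{p_i,n_i^{-2}\}$.

Dilate the $i$th block by $L_i$, where $L_0=1$ and $L_i=L_{i-1}/r_i$.
Let $\nu$ be the sum of the dilated blocks and of the uniform measure
on $\ball$ that brings the total mass to $1$. The inner ball of the
$i$th block is $L_{i-1}\ball$, which contains $\ball$ and all earlier
blocks. The later blocks have total mass at most $n_i^{-2}$, so (B1)
gives
\[ w^\nu(t_{n_i})\le|\rho_i|+n_i^{-2}. \]
Moving the later blocks to the origin turns $\nu$ into a dilated
completion of the $i$th block. Since $M_n$ is the probability of an
event determined by $n+1$ independent points, \eqref{eq:block} yields
\[ M_{n_i}^\nu\ge|\rho_i|+g_i-(n_i+1)n_i^{-2}. \]
In parts (i) and (ii) we get
$n_i(M_{n_i}^\nu-w^\nu(t_{n_i}))\ge i-2$. In part (iii) we get
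$w^\nu(t_{n_i})\le4t_{n_i}$ and $M_{n_i}^\nu\ge(i-2)t_{n_i}$.\qed

\section{Proof of Theorem~\ref{th:density}}\label{s:density}

\subsection{Good sample sizes}

Pafis~\cite{Paf} bounds $M_n$ by a dyadic sum when $w$ is doubling at
all scales. A discrete form of Riesz's rising sun argument shows that
every non-atomic measure has enough regularity at most scales.

Let $K=c/8>1$ and $\psi_n=-\ln w(c/n)-K\ln n$. Then $\psi_1=0$, and
Lemma~\ref{l:wet} gives $\psi_N\le-(K-1)\ln N$. Call $n$ \emph{good} if
$\psi_n\le\psi_m$ for all $m\le n$. The running minimum of $\psi$
decreases only at good $n$. As $w$ is monotone, it decreases there by
at most $K\ln\frac n{n-1}$. Hence
\[ \sum_{\substack{2\le n\le N\\ n\text{ good}}}\ln\frac n{n-1}
   \ge\Bigl(1-\frac1K\Bigr)\ln N. \]
Since $\ln\frac n{n-1}=\frac1n+O(n^{-2})$, the good $n$ have lower
logarithmic density at least $1-8/c$.

Let $n$ be good, so that $w(c/m)\le(n/m)^Kw(c/n)$ for all $m\le n$.
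Taking $m=\max\{1,\lfloor n/2^{j+1}\rfloor\}$ and recalling that
$w(c)=1$, we find for $j\ge0$
\[ w(2^{j+1}c/n)\le2^{(j+2)K}w(c/n)\le e^{2^jc/4}\,w(c/n). \]
By Lemma~\ref{l:point} and \eqref{eq:chernoff} with $z=\frac12$, a
point outside $W_{2^jc/n}$ is missed with probability at most
$2^de^{-2^jc/2}$. Summing over the sets
$W_{2^{j+1}c/n}\setminus W_{2^jc/n}$ gives
\[ M_n\le\Bigl(1+2^d\sum_{j\ge0}e^{-2^jc/4}\Bigr)w(c/n)
   \le(1+2^{d+1}e^{-c/4})\,w(c/n). \]
This proves (i).

\subsection{Bad sample sizes}

For (ii), apply Theorem~\ref{th:single}(iii) with
$t_n=\sqrt{\ln n}/n$. It gives a non-atomic measure and integers
$n_i\to\infty$ with $M_{n_i}/w(t_{n_i})\to\infty$. For
$cn_i/\sqrt{\ln n_i}\le n\le n_i$ we have $M_n\ge M_{n_i}$ and
$w(c/n)\le w(t_{n_i})$. So $M_n\le Cw(c/n)$ holds for only $o(n_i)$ of
the integers up to $n_i$.

For (iii), put mass $\frac12$ uniformly on each of two concentric
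spheres. For small $t$ the outer sphere is wet and the inner one is
dry, so $w(t)=\frac12$. The random polytope always misses almost all of
the outer sphere. With probability $2^{-n}$ the whole sample lies on
the inner sphere, and then almost all of that sphere is missed too.
Hence $M_n>\frac12$ for every $n$.\qed

\end{document}
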